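# Analytic rings are ℵ₁-presentable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the categories of light pre-analytic and analytic rings of Clausen and Scholze are $\aleph_1$-presentable, and we determine their $\aleph_1$-compact objects. They are not $\aleph_0$-presentable. The best previous bound was $(2^{\aleph_0})^+$. We also prove that localizations of $\kappa$-presentable categories with colimit-preserving right adjoint form a $\kappa$-accessible category, for $\kappa$ uncountable and regular. This is again optimal; the previous bound was $(2^{<\kappa})^+$.

## 1. Introduction

Categories are $\infty$-categories, rings are animated, and condensed means light condensed. A *pre-analytic ring* $A$ is a condensed ring $A^\triangleright$ with a full subcategory $D(A)\subset D(A^\triangleright)$ of *complete* modules such that:

* (i) $D(A)$ is closed under limits and colimits, so that there is a completion functor $L_A$;
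* (ii) $D(A)$ is closed under $\underline{\mathrm{Hom}}(M,-)$ for all $M\in D(A^\triangleright)$;
* (iii) $L_A$ preserves connective objects.

Morphisms are ring maps along which restriction of scalars preserves completeness. One calls $A$ *analytic* if $A^\triangleright\in D(A)$. The inclusion $\mathsf{AnRing}\subset\mathsf{PAnRing}$ preserves filtered colimits and has a left adjoint, also called completion [RC, 4.1.12, 4.1.13, 4.2.7].

Let $\kappa$ be an uncountable regular cardinal. Write $\mathrm{Pr}^L_\kappa$ for the category of $\kappa$-presentable categories and functors preserving colimits and $\kappa$-compact objects. Following [OR], let
$$\mathsf{Loc}_\kappa(\mathsf V)\subset \mathrm{Fun}(\Delta^1,(\mathrm{Pr}^L_\kappa)_{\mathsf V/}),\qquad \mathsf{Loc}^\otimes_\kappa(\mathsf W)\subset \mathrm{Fun}(\Delta^1,\mathrm{CAlg}(\mathrm{Pr}^L_\kappa)_{\mathsf W/})$$
be the full subcategories of Bousfield localizations. A bar denotes the full subcategory on which the right adjoint preserves colimits. We omit $\mathsf V$ or $\mathsf W$ when it is initial.

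### Previous results

Presentability of $\mathsf{AnRing}$, with the bound $(2^{\aleph_0})^+$, was announced by Clausen and Scholze [CS, Lecture 15]. Ong and Ribeiro proved the following.

* [OR, Theorem A] The two inclusions above are morphisms in $\mathrm{Pr}^L_\kappa$.
* [OR, Theorem B] Let $\mu>\kappa$ be regular with $\mu\gg\kappa$; this forces $\mu\ge(2^{<\kappa})^+$. If $\mathsf V$ and $\mathsf W$ are $\mu$-compact, then $\overline{\mathsf{Loc}}_\kappa(\mathsf V)$ and $\overline{\mathsf{Loc}}{}^\otimes_\kappa(\mathsf W)$ are $\mu$-accessible. Their inclusions into the unbarred categories preserve $\kappa$-filtered colimits and $\mu$-compact objects.
* [OR, Theorem C] $\mathsf{PAnRing}$ and $\mathsf{AnRing}$ are $(2^{\aleph_0})^+$-presentable.

Ben-Bassat, Hekking and Kelly [BHK, §1.10] have since proved presentability for categories of $\kappa$-bounded analytic algebras, whose complete modules need not be closed under colimits. They give no explicit bound.

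### New results

Call a pre-analytic ring $A$ *countably presented* if $A^\triangleright$ is an $\aleph_1$-compact condensed ring and there is a single connective $\aleph_1$-compact $K\in D(A^\triangleright)$ with
$$D(A)=\{M:\mathrm{RHom}(K,M)=0\}.$$
Here $\mathrm{RHom}$ denotes the mapping spectrum.

**Theorem 1.**

* (a) *$\mathsf{PAnRing}$ is $\aleph_1$-presentable. Its $\aleph_1$-compact objects are exactly the countably presented ones.*
* (b) *$\mathsf{AnRing}$ is $\aleph_1$-presentable. Its $\aleph_1$-compact objects are exactly the completions of countably presented pre-analytic rings.*
* (c) *In both categories, sequential colimits fail to commute with pullbacks. Hence neither is $\aleph_0$-presentable.*

**Theorem 2.** *Let $\mu\ge\kappa\ge\aleph_1$ be any regular cardinals, and let $\mathsf V$ and $\mathsf W$ be $\mu$-compact. Then $\overline{\mathsf{Loc}}_\kappa(\mathsf V)$ and $\overline{\mathsf{Loc}}{}^\otimes_\kappa(\mathsf W)$ are $\mu$-accessible, and their inclusions into the unbarred categories preserve $\mu$-compact objects. In particular $\overline{\mathsf{Loc}}_\kappa$ is $\kappa$-accessible. It is not $\lambda$-accessible for any regular $\lambda<\kappa$.*

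Since $(2^{\aleph_0})^+\ge\aleph_2$, Theorem 1 is a strict improvement even under the continuum hypothesis. We do not treat the variants in [OR] that use profinite sets of uncountable weight.

Inserting Theorem 2 into the argument of [OR] does not give Theorem 1. That argument also counts the hypercovers in the condensed site, and there are continuum many. Our main new step is to treat all covers at once, in families over a light profinite parameter space (§§4–5). This shows that countably many completeness conditions control sheafification (§6). Theorem 1 follows in §§7–8. Theorem 2 is proved independently in §9.

The countable back-and-forth arguments below follow a method of Ulmer; see [Po].

## 2. Preliminaries

Let $\kappa$ be uncountable and regular. We use the following known facts.

**(F1)** $\mathrm{Pr}^L_\kappa$ is $\kappa$-presentable, and its $\kappa$-compact objects are generated under $\kappa$-small colimits by $\mathrm{PSh}(\Delta^1)$. Its colimits are the limits along right adjoints. The functor $\mathcal C\mapsto\mathcal C^\kappa$ preserves $\kappa$-filtered colimits. See [Ao, §2.1] and [HTT, §5.5.7].

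**(F2)** A $\kappa$-small limit in $\mathrm{Pr}^L_\kappa$ is computed on underlying categories. An object of the limit is $\kappa$-compact if and only if its components are [Ao, §3.1].

**(F3)** In a $\kappa$-presentable category, a full subcategory closed under limits and $\kappa$-filtered colimits is reflective, with reflector in $\mathrm{Pr}^L_\kappa$ ([RS]; [OR, Appendix A]). By (F2), each arrow inverted by the reflector is a colimit of such arrows between $\kappa$-compact objects. So the subcategory consists of the objects local for the latter arrows.

**(F4)** Suppose a cocomplete, locally small category has an essentially small full subcategory of $\kappa$-compact objects that is closed under $\kappa$-small colimits and detects equivalences. Then the category is $\kappa$-presentable, and these are all its $\kappa$-compact objects.

**(F5)** If every object of a $\kappa$-filtered category maps to an object of a given full subcategory, then that subcategory is $\kappa$-filtered and cofinal.

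**Lemma 2.1.** *Let $\Psi:\mathcal E\to\mathcal B$ be in $\mathrm{Pr}^L_\kappa$, and suppose $\Psi(e)$ is $\kappa$-compact. Then $e$ is a $\kappa$-filtered colimit of $\kappa$-compact objects $e'$ for which $\Psi(e')\to\Psi(e)$ is an equivalence.*

*Proof.* The terminal object $1$ of $\mathcal B_{/\Psi(e)}$ is $\kappa$-compact. It is the $\kappa$-filtered colimit of the $\Psi(e')$ for $e'\in\mathcal E^\kappa_{/e}$, so it maps to one of them. Given $e_n\in\mathcal E^\kappa_{/e}$, compactness of $\Psi(e_n)$ then provides $e_n\to e_{n+1}$ in $\mathcal E^\kappa_{/e}$ such that $\Psi(e_n)\to\Psi(e_{n+1})$ factors through $1$. Starting from any $e_0$, the $\kappa$-compact object $e'=\operatorname{colim}e_n$ has $\Psi(e')=1$. Apply (F5). ∎

We also need three facts about condensed modules. For a light profinite set $S$, put $M^S=M(S\times-)$.

**(A1)** Assume (i). Then (ii) is equivalent to closure of $D(A)$ under all $(-)^S$, and (iii) is equivalent to closure under $\tau_{\ge0}$.

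The first assertion holds because the $A^\triangleright[S]$ generate. If (iii) holds and $M$ is complete, then $L_A\tau_{\ge0}M\to M$ lifts to $\tau_{\ge0}M$. This exhibits $\tau_{\ge0}M$ as a retract of a complete module. Conversely, suppose $D(A)$ is closed under truncation and $X$ is connective. Then $\mathrm{Map}(L_AX,\tau_{<0}L_AX)=\mathrm{Map}(X,\tau_{<0}L_AX)$ is contractible, so $L_AX$ is connective.

**(A2)** The colimit of a diagram $(A_j)$ in $\mathsf{PAnRing}$ has underlying ring $\operatorname{colim}A_j^\triangleright$, and a module is complete if it is complete over every $A_j$. This is a pre-analytic ring by (A1), and the universal property is immediate.

**(A3)** For a condensed ring $R$, every $M\in D(R)$ is the limit of its truncations $\tau_{\le t}M$, because the light condensed topos is replete ([RC, §2]; [BS, Proposition 3.3.3]).

## 3. Presheaves over a profinite base

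Let $\mathcal S$ be the category of light profinite sets, and let $\Omega$ be the Cantor set. Every $S\in\mathcal S$ embeds in $\Omega$, and every nonempty closed subset of $S$ is a retract of $S$.

Fix a condensed ring $R$, viewed as a presheaf of connective $\mathbb E_\infty$-rings. For $H\in\mathcal S$, let $\mathcal P_H=\mathcal P_H(R)$ be the stable category of *presheaves* of $R$-modules on $\mathcal S_{/H}$, with the pointwise t-structure. Put $\mathcal P=\mathcal P_*$. Evaluation at $U\to H$ is corepresented by an object $R_H[U]$. These *free* objects are compact projective generators of $\mathcal P_{H,\ge0}$. An object is *of countable type* if it is bounded below and $\aleph_1$-compact.

A map $f:H'\to H$ gives adjoints $f_!\dashv f^*\dashv f_*$, where $f^*$ is restriction, and
$$f_*N(U)=N(U\times_HH'),\qquad f^*R_H[U]=R_{H'}[U\times_HH'],\qquad f_!R_{H'}[U]=R_H[U].$$
The functors $f^*$ and $f_*$ are t-exact. The functors $f^*$ and $f_!$ preserve objects of countable type. We write $p$ for any projection to a point. For a point $h:*\to H$, we write $X_h=h^*X$.

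A presheaf of abelian groups is *effaceable* if each of its sections vanishes on some finite jointly surjective family. An object of $\mathcal P_H$ is *locally $m$-connective* if its homotopy presheaves in degrees $<m$ are effaceable. It is *acyclic* if all of them are.

Hypersheaves are characterized by preservation of finite products and descent for hypercovers [SAG, A.5.7.2]. Hence they are closed under $\aleph_1$-filtered colimits and preserved by $f^*$. Hypersheafification $a$ is t-exact, and its kernel consists of the acyclic objects. We identify $D(R)$ with the hypersheaves in $\mathcal P$. A $t$-truncated object of $D(R)$ is also $t$-truncated as a presheaf.

**Lemma 3.1.**

* (a) *The functors $f^*$ and $f_!$ preserve acyclic objects.*
* (b) *A map from an object of countable type to an acyclic object factors through an acyclic object of countable type.*
* (c) *Let $Y$ be of countable type and $m\in\mathbb Z$. There is a map $X\to Y$ with $m$-connective cofiber, where $X$ has a finite increasing filtration whose $k$-th graded piece is $P_k[k]$, with $P_k$ a countable sum of free objects.*

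*Proof.* (a) This is clear for $f^*$. It holds for $f_!$ because its right adjoint preserves hypersheaves.

(b) After shifting and taking a connective cover of the target, both objects are connective. By (F2) applied to the kernel of $a$, a connective acyclic object is an $\aleph_1$-filtered colimit of $\aleph_1$-compact connective acyclic objects.

(c) If $Y$ is $k$-connective and $\aleph_1$-compact, then $\pi_kY$ is countably generated. Choose $P_k[k]\to Y$ surjective on $\pi_k$. Its cofiber is $(k+1)$-connective and $\aleph_1$-compact. Repeating this finitely often gives a map from $Y$ to an $m$-connective object. Let $X$ be its fiber. ∎

A presheaf of abelian groups $N$ *satisfies gluing* if $N(\emptyset)=0$ and
$$N(U)=N(U_1)\times_{N(U_1\cap U_2)}N(U_2)$$
for each closed cover $U=U_1\cup U_2$.

Call $N\in\mathcal P$ *excisive* if it satisfies the same conditions as a presheaf of spectra. Hypersheaves are excisive. Since $U_1\cap U_2$ is empty or a retract of $U_1$, an object of $\mathcal P$ is excisive if and only if all its homotopy presheaves satisfy gluing. Thus excisive objects are closed under shifts, cofibers, sums and pointwise truncations.

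## 4. Retracting a cover

The geometric input is a relative form of the classical retraction property.

**Lemma 4.1.** *Let $\pi:U'\to U$ be a surjection in $\mathcal S$. Let $V\subset U$ be closed and nonempty, and put $V'=\pi^{-1}V$. There are retractions $r:U\to V$ and $r':U'\to V'$ with $\pi r'=r\pi$.*

*Proof.* Choose metrics on $U$ and $U'$. Partition $U\setminus V$ into a finite or infinite sequence of nonempty clopen subsets $U_1,U_2,\dots$ of $U$, with diameters tending to $0$ in the infinite case. Put
$$\varepsilon_k=\inf_{v\in V}\ \sup_{x\in\pi^{-1}U_k}\operatorname{dist}(x,\pi^{-1}v).$$

In the infinite case $\varepsilon_k\to0$. Indeed, any subsequence of the $U_k$ has a further subsequence converging to a point $v$. This point lies in $V$, since the $U_k$ are open and disjoint. As $\pi$ is closed, each neighbourhood of $\pi^{-1}v$ contains $\pi^{-1}U_k$ for large $k$ in that subsequence.

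Choose $v_k\in V$ for which the supremum is less than $\varepsilon_k+1/k$. By compactness there is a locally constant map $\pi^{-1}U_k\to\pi^{-1}v_k$ moving points by less than $\varepsilon_k+1/k$. These maps and the identity of $V'$ define $r'$. It is continuous off $V'$. If $x_n\in\pi^{-1}U_{k_n}$ converges to a point of $V'$, then $k_n\to\infty$, so $r'(x_n)$ has the same limit. Hence $r'$ is continuous.

Let $r$ be $v_k$ on $U_k$ and the identity on $V$. Then $r\pi=\pi r'$, and $r$ is continuous because $\pi$ is a quotient map. ∎

For $N$ in the heart $\mathcal P_H^\heartsuit$ and $\pi:U'\to U$ over $H$, put
$$N(\pi)=\ker\big(N(U)\to N(U')\big).$$
Call $\pi$ *admissible* if it is surjective or $U'=\emptyset$. Call $N$ *soft* if it satisfies gluing and $N(\pi)\to N(\pi_V)$ is surjective for every admissible $\pi$ and every closed $V\subset U$. Here $\pi_V$ is the restriction of $\pi$ over $V$.

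**Lemma 4.2.**

* (a) *If $E\in\mathcal P^\heartsuit$ satisfies gluing and $h\in H$, then $h_*E$ is soft.*
* (b) *If $N$ is soft, then $(p^*p_*N)(\pi)\to N(\pi)$ is surjective for every admissible $\pi$. In particular, the counit $p^*p_*N\to N$ is surjective. Its kernel is soft.*

*Proof.* (a) We have $h_*E(U)=E(U_h)$, where $U_h$ is the fiber over $h$. Gluing is clear. For surjectivity we may assume $V_h\ne\emptyset$. Pull back along a retraction $U_h\to V_h$, chosen by Lemma 4.1 when $\pi$ is surjective.

(b) We have $p^*p_*N(U)=N(H\times U)$, where $H\times U$ lies over $H$ by the first projection. The counit is restriction to the graph $\Gamma_U\subset H\times U$. The restriction of $H\times\pi$ over $\Gamma_U$ is $\pi$, so softness gives the surjectivity.

The kernel $N'$ of the counit satisfies gluing. An element of $N'(\pi_V)$ is a section $s\in N(H\times V)$ that vanishes on $\Gamma_V$ and on $H\times V'$. Glue $s$ with $0\in N(\Gamma_U)$ to obtain a section on the closed set $(H\times V)\cup\Gamma_U$.

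The preimage of this set under $H\times\pi$ is $(H\times V')\cup\Gamma_{U'}$. The glued section pulls back to zero on both pieces, hence on their union. By softness it extends to an element of $N(H\times\pi)$. This element vanishes on $\Gamma_U$, so it lies in $N'(\pi)$, and it extends $s$. ∎

## 5. One compact family of refinements

Call an object of $\mathcal P_H$ *$m$-negligible* if it is a finite iterated extension of $m$-connective objects and of objects $p^*Z$ with $Z\in\mathcal P$ acyclic. This property is preserved by every $f^*$. It is essential for §6 that the acyclic pieces are pulled back from a point.

**Proposition 5.1.** *Let $Y\in\mathcal P_H$ be of countable type, and let $d,m\in\mathbb Z$. There are $f:H'\to H$ in $\mathcal S$, an object $Y'\in\mathcal P_{H'}$ of countable type, and a map $Y'\to f^*Y$ with $m$-negligible cofiber, with the following property.*

*For every $h\in H$, every effaceable $E\in\mathcal P^\heartsuit$ satisfying gluing, and every map $Y_h\to E[d]$, there is $h'\in f^{-1}(h)$ such that $Y'_{h'}\to Y_h\to E[d]$ is null.*

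*Proof.* Take $X\to Y$ as in Lemma 3.1(c). Put $\bar R=\pi_0R$, formed in presheaves. Since free objects are projective, $\bar R\otimes_RX$ is represented by a bounded complex of countable sums of free $\bar R$-modules. Let $b$ bound its degrees from above, and write its term in degree $d$ as $\bigoplus_\alpha\bar R_H[U_\alpha]$.

*Step 1: the parameter space.* Let $\mathbf H$ be the space of closed subsets of $\Omega\times\Omega$ that project onto the first factor, with the Vietoris topology. It is closed in the hyperspace of $\Omega\times\Omega$, which is a sequential limit of finite sets. So $\mathbf H\in\mathcal S$. There is a tautological surjection in $\mathcal S$,
$$\{(\Xi,x,x'):(x,x')\in\Xi\}\longrightarrow\mathbf H\times\Omega,\qquad(\Xi,x,x')\mapsto(\Xi,x).$$

Every surjection onto $\Omega$ in $\mathcal S$ is isomorphic to some $\Xi\to\Omega$ with $\Xi\in\mathbf H$. Every surjection onto a closed subset of $\Omega$ is the restriction of one of these: if the subset is nonempty, pull back along a retraction.

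Embed each $U_\alpha$ in $\Omega$. Put $H'=H\times\prod_\alpha\mathbf H$, with projection $f$ to $H$. The $\alpha$-th coordinate and the embedding give a map $U_\alpha\times_HH'\to\mathbf H\times\Omega$. Let $\pi_\alpha$ be the pullback of the tautological surjection along this map. Then:

$(*)$ Given $h\in H$ and a surjection onto each $(U_\alpha)_h$, there is $h'\in f^{-1}(h)$ such that these surjections are the $(\pi_\alpha)_{h'}$.

*Step 2: construction of $Y'$.* From now on we work over $H'$. Let $C_\bullet$ be the pullback of the complex above. We define a subcomplex $C'_\bullet$.

Put $C'_k=C_k$ for $k<d$. For $k\ge d$ we choose, for each free summand $\bar R_{H'}[U]$ of $C_k$, a surjection $\pi_\beta:U'\to U$. We let $C'_k$ be the sum of the images of the $\bar R_{H'}[U']$. In degree $d$ we use the $\pi_\alpha$.

Suppose the choices have been made in degree $k$. Any section of $C_k/C'_k$ dies on a surjection, namely a fiber product of finitely many pullbacks of the $\pi_\beta$. So we can make the choices in degree $k+1$ in such a way that $\partial C'_{k+1}\subset C'_k$.

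The quotient $\bar C_\bullet=C_\bullet/C'_\bullet$ is a bounded complex of effaceable presheaves. For $k\ge d$ and $N\in\mathcal P_{H'}^\heartsuit$,
$$\operatorname{Hom}(\bar C_k,N)=\prod_\beta N(\pi_\beta),\tag{1}$$
where $\beta$ runs over the free summands of $C_k$. By Lemma 3.1(b), the map $f^*X\to\bar C_\bullet$ factors in $\mathcal P_{H'}$ as
$$f^*X\to Z\to\bar C_\bullet,$$
with $Z$ acyclic and of countable type.

Consider the endofunctors
$$F=\operatorname{fib}(\mathrm{id}\to p^*p_!),\qquad G=\operatorname{cofib}(p^*p_*\to\mathrm{id})$$
of $\mathcal P_{H'}$. Then $F\dashv G$, and the map $F\to\mathrm{id}$ is conjugate to $\mathrm{id}\to G$. Fix $\ell\ge0$ with $d+\ell>b$, and put
$$\widetilde Z=\operatorname{cofib}(F^\ell Z\to Z),\qquad Y'=\operatorname{fib}(f^*X\to\widetilde Z).$$
Both are of countable type. The object $\widetilde Z$ is an iterated extension of the $p^*p_!F^kZ$ for $0\le k<\ell$. Each $p_!F^kZ$ is acyclic by Lemma 3.1(a). So $Y'\to f^*Y$ has $m$-negligible cofiber.

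*Step 3: verification.* Take $h$, $E$ and $Y_h\to E[d]$ as in the statement. The restriction of this map to $X_h$ is represented by a cocycle $z=(z_\alpha)$, with $z_\alpha\in E((U_\alpha)_h)$. Since $E$ is effaceable and satisfies gluing, each $z_\alpha$ dies on a single surjection. Choose $h'$ for these surjections by $(*)$, and put $N_0=h'_*E$.

Then $z$ is a $d$-cocycle of $\operatorname{Hom}(\bar C_\bullet,N_0)$. The composite
$$f^*X\to Z\to\bar C_\bullet\xrightarrow{z}N_0[d]\tag{2}$$
is adjoint to the given map $(f^*X)_{h'}=X_h\to E[d]$.

Lemma 4.2 gives short exact sequences of soft presheaves
$$0\to N_{k+1}\to p^*p_*N_k\to N_k\to0\qquad(k\ge0).$$
By (1) and Lemma 4.2(b), applying $\operatorname{Hom}(\bar C_\bullet,-)$ to them gives short exact sequences of complexes. Hence the composite of $z$ with the $\ell$ connecting maps,
$$\bar C_\bullet\to N_0[d]\to N_\ell[d+\ell]=G^\ell N_0[d],$$
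is represented by a cocycle in $\operatorname{Hom}(\bar C_{d+\ell},N_\ell)$. This group is zero, since $d+\ell>b$.

By adjunction, $F^\ell Z\to Z\to N_0[d]$ is null. So (2) factors through $f^*X\to\widetilde Z$ and vanishes on $Y'$. Equivalently, $Y'_{h'}\to E[d]$ is null. ∎

**Corollary 5.2.** *Let $K\in\mathcal P$ be connective and $\aleph_1$-compact, and let $m\ge0$. There are $H\in\mathcal S$, an object $Y\in\mathcal P_H$ of countable type, and a map $Y\to p^*K$ with $m$-negligible cofiber, with the following property.*

*For every acyclic, excisive, $(m-1)$-truncated $Z\in\mathcal P$ and every map $K\to Z$, there is $h\in H$ such that $Y_h\to K\to Z$ is null.*

*Proof.* Start with $Y^0=K$ over a point. Apply Proposition 5.1 successively for $d=0,\dots,m-1$, obtaining $Y^1,\dots,Y^m=Y$.

A map $K\to Z$ lifts to $\tau_{\ge0}Z$. Suppose its restriction to a fiber $Y^d_h$ lifts to $\tau_{\ge d}Z$. The resulting map to $(\pi_dZ)[d]$ dies on some $Y^{d+1}_{h'}$. So the restriction to that fiber lifts to $\tau_{\ge d+1}Z$. Finally, $\tau_{\ge m}Z=0$. ∎

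## 6. Countably many conditions suffice

Fix a pre-analytic ring $A$. For a ring map $R\to A^\triangleright$, the *image in $D(A)$* of $X\in\mathcal P(R)$ is $L_Aa(A^\triangleright\otimes_RX)$. An *$A$-equivalence over $R$* is a map between connective $\aleph_1$-compact objects of $\mathcal P(R)$ whose image in $D(A)$ is an equivalence.

Colimits of condensed rings that are $\aleph_1$-filtered are computed pointwise. So if $A^\triangleright=\operatorname{colim}R_j$ is such a colimit, (F1) shows that every $A$-equivalence over $A^\triangleright$ is the base change of one over some $R_j$.

For a hypersheaf $M$, let $yM$ be its pointwise connective cover. With $\tau_{\ge0}$ denoting truncation of sheaves,
$$ayM=\tau_{\ge0}M,\qquad yM=y\tau_{\ge0}M,\qquad (yM)^S=y(M^S).$$
The functor $y:D(A)_{\ge0}\to\mathcal P(A^\triangleright)_{\ge0}$ is fully faithful and preserves $\aleph_1$-filtered colimits. By (iii), its left adjoint is $L_Aa$. By (F3) and (A1):

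$(**)$ The subcategory $y(D(A)_{\ge0})$ consists of the connective presheaves that are local for all $A$-equivalences over $A^\triangleright$. It is closed under all $(-)^S$.

For a set $\Sigma$ of maps in $\mathcal P(R)$, call $M\in D(R)$ *$\Sigma$-complete* if $\mathrm{RHom}(\operatorname{cofib}w,M^S)=0$ for all $w\in\Sigma$ and $S\in\mathcal S$.

**Proposition 6.1.** *Let $R\to A^\triangleright$ be a ring map with $R$ $\aleph_1$-compact. Let $K\in\mathcal P(R)$ be connective and $\aleph_1$-compact, with zero image in $D(A)$. There are a factorization $R\to R'\to A^\triangleright$ with $R'$ $\aleph_1$-compact, and a countable set $\Sigma$ of $A$-equivalences over $R'$, such that*
$$\mathrm{RHom}_R\Big(K,\bigoplus_\alpha\tau_{\ge0}M_\alpha\Big)=0$$
*for every family of $\Sigma$-complete $M_\alpha\in D(R')$. The sum and truncations are formed in $D(R')$.*

*Proof. Step 1: approximations to completion.* Write $A^\triangleright=\operatorname{colim}_{j\in J}R_j$ under $R$, with $J$ an $\aleph_1$-directed poset and each $R_j$ $\aleph_1$-compact.

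Let $I$ be the set of pairs $i=(j,\Sigma_i)$, where $\Sigma_i$ is a countable set of equivalence classes of $A$-equivalences over $R_i:=R_j$. Declare $i\le i'$ if $j\le j'$ and the base change of $\Sigma_i$ lies in $\Sigma_{i'}$. Then $I$ is $\aleph_1$-directed and $I\to J$ is cofinal. Adjoin a top element $\infty$, with $R_\infty=A^\triangleright$ and $\Sigma_\infty$ the set of all $A$-equivalences over $A^\triangleright$.

For $i\in I\cup\{\infty\}$ and $H\in\mathcal S$, define $\mathcal D_{i,H}\subset\mathcal P_H(R_i)_{\ge0}$ to consist of those $N$ such that, for every $U\to H$, the presheaf $S\mapsto N(U\times S)$ is $\Sigma_i$-local. This subcategory is closed under limits and $\aleph_1$-filtered colimits. So the forgetful functor $\mathcal D_{i,H}\to\mathcal P_H(R)_{\ge0}$ has a left adjoint in $\mathrm{Pr}^L_{\aleph_1}$. Let $T_i$ be the resulting monad.

Let $\Lambda_i$ be the colimit-preserving endofunctor of $\mathcal P_H(R)$ that agrees with the additive functor $T_i$ on finite sums of free objects. It preserves connective objects, and on them it is the left Kan extension from finite sums of free objects [HTT, 5.5.8.15]. There are compatible maps $\mathrm{id}\to\Lambda_i\to\Lambda_{i'}$ for $i\le i'$. We need four properties.

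* (a) $\Lambda_\infty=\operatorname{colim}_{i\in I}\Lambda_i$.
* (b) For $f:H'\to H$ we have $f^*\Lambda_i\simeq\Lambda_if^*$, compatibly with the maps from $f^*$.
* (c) For $X\in\mathcal P(R)$, the sheaf $a\Lambda_\infty X$ is the $R$-module underlying the image of $X$ in $D(A)$.
* (d) If $N\in\mathcal D_{i,*}$, then $N\to\Lambda_iN$ has a retraction in $\mathcal P(R)$.

For (a), every element of $\Sigma_\infty$ comes from some $\Sigma_i$ with $i\in I$. Hence $\mathcal D_{\infty,H}$ is the limit of the $\mathcal D_{i,H}$ along restriction, that is, their colimit in $\mathrm{Pr}^L_{\aleph_1}$. Apply (F1) to mapping spaces between the images of free objects. This gives $T_\infty=\operatorname{colim}T_i$ on free objects, and (a) follows.

For (b), both $f^*$ and $f_*$ preserve the subcategories $\mathcal D_{i,-}$, directly from their formulas. So $f^*$ commutes with the reflectors. It also commutes with extension and restriction of scalars, hence with $T_i$. Finally, it preserves free objects and colimits.

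For (c), the two functors agree on free objects by $(**)$. Both preserve colimits, by condition (i).

For (d), the Kan extension property factors the unit as $N\to\Lambda_iN\to T_iN$. The counit gives a retraction $T_iN\to N$.

Let $\mathcal N_i$ be the class of excisive $N\in\mathcal P(R)$ such that $N\to\Lambda_iN$ has a retraction. It shrinks as $i$ grows, and it is closed under shifts and sums. It is also closed under $\tau_{\le t}$, since $\tau_{\le t}\Lambda_iN\simeq\tau_{\le t}\Lambda_i\tau_{\le t}N$.

*Step 2: for each $t\ge0$ there is $i\in I$ such that every map $K\to aN$, with $N\in\mathcal N_i$ $t$-truncated, is null.*

Apply Corollary 5.2 with $m=t+2$. Let $Q$ be the cofiber of $Y\to p^*K$. By (b) and (c), the object $\Lambda_\infty p^*K$ is acyclic, and so is $\Lambda_\infty p^*Z$ for every acyclic $Z\in\mathcal P$. Since $Q$ is $(t+2)$-negligible, both $Q$ and $\Lambda_\infty Q$ are locally $(t+2)$-connective. Therefore $\tau_{\le t}\Lambda_\infty Y$ is acyclic.

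By Lemma 3.1(b), the map $Y\to\tau_{\le t}\Lambda_\infty Y$ factors through an acyclic object of countable type. By (a) and $\aleph_1$-compactness, so does $Y\to\tau_{\le t}\Lambda_iY$ for some $i\in I$. For this one $i$ and *every* $h\in H$, property (b) shows that $Y_h\to\tau_{\le t}\Lambda_iY_h$ factors through an acyclic object.

Let $N\in\mathcal N_i$ be $t$-truncated. Using the retraction $\Lambda_iN\to N$, any map $Y_h\to N$ extends to $\tau_{\le t}\Lambda_iY_h$. Its composite with $N\to aN$ is therefore null.

Now let $c:K\to aN$ be given. The cofiber of $N\to aN$ is acyclic, excisive and $(t+1)$-truncated. By Corollary 5.2, the restriction of $c$ to some $Y_h$ lifts to $N$. By the previous paragraph this restriction is null, so $c$ factors through $Q_h$. But $aQ_h$ is $(t+2)$-connective and $aN$ is $t$-truncated. Hence $c$ is null.

*Step 3: conclusion.* Choose $i\in I$ above the countably many indices from Step 2. Since $\mathcal N_i$ is closed under shifts, $\mathrm{RHom}(K,aN)=0$ for every truncated $N\in\mathcal N_i$. By (A3), $aN=\lim_ta\tau_{\le t}N$, so the same holds for every $N\in\mathcal N_i$.

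Take $(R',\Sigma)=(R_i,\Sigma_i)$. If $M_\alpha$ is $\Sigma$-complete, then $yM_\alpha\in\mathcal D_{i,*}$, because the maps in $\Sigma$ have connective source and target. Also $yM_\alpha$ is excisive. By (d), the presheaf sum $N=\bigoplus yM_\alpha$ lies in $\mathcal N_i$. Its sheafification is $\bigoplus\tau_{\ge0}M_\alpha$. ∎

## 7. Proof of Theorem 1(a) and (b)

**Lemma 7.1.** *Countably presented pre-analytic rings are $\aleph_1$-compact and closed under countable colimits.*

*Proof.* For a countable colimit, use (A2) and take the sum of the base changes of the defining modules.

Let $C$ be countably presented, with defining module $K$. A ring map $C^\triangleright\to B^\triangleright$ is a morphism $C\to B$ exactly when $L_B(B^\triangleright\otimes_{C^\triangleright}K)=0$.

Let $B=\operatorname{colim}B_j$ be an $\aleph_1$-filtered colimit. Both $\operatorname{colim}\mathrm{Map}(C,B_j)$ and $\mathrm{Map}(C,B)$ are unions of components of
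$$\mathrm{Map}(C^\triangleright,B^\triangleright)=\operatorname{colim}\mathrm{Map}(C^\triangleright,B_j^\triangleright).$$
By (A2), $D(B)=\operatorname{colim}D(B_j)$ in $\mathrm{Pr}^L_{\aleph_1}$. By (F1), an $\aleph_1$-compact object of $D(B_j)$ that vanishes in $D(B)$ already vanishes at some stage. So the two unions of components agree. ∎

**Lemma 7.2.** *Let $A$ be pre-analytic, let $R_0\to A^\triangleright$ have $\aleph_1$-compact source, and let $w$ be an $A$-equivalence over $R_0$. There are a countably presented $C$, a morphism $C\to A$, and a factorization $R_0\to C^\triangleright\to A^\triangleright$, such that $w$ is a $C$-equivalence.*

*Proof.* We construct $\aleph_1$-compact rings $R_0\to R_1\to\cdots$ mapping to $A^\triangleright$, and countable sets $\Sigma_n$ of $A$-equivalences over $R_n$. Start with $\Sigma_0=\{w\}$. Given $(R_n,\Sigma_n)$, put
$$K_n=\bigoplus_{v\in\Sigma_n}p_!p^*\operatorname{cofib}(v),\qquad p:\Omega\to *.$$
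Every nonempty $S\in\mathcal S$ is a retract of $\Omega$. So $M\in D(R_n)$ is $\Sigma_n$-complete if and only if $\mathrm{RHom}(K_n,M)=0$.

By (ii), all objects of $D(A)$ are $\Sigma_n$-complete. Hence $K_n$ has zero image in $D(A)$. Let $(R_{n+1},\Sigma_{n+1})$ be given by Proposition 6.1 for $(R_n,K_n)$.

Put $C^\triangleright=\operatorname{colim}R_n$ and $K=\bigoplus_nC^\triangleright\otimes_{R_n}aK_n\in D(C^\triangleright)$. Both are $\aleph_1$-compact, and $K$ is connective. Define
$$D(C)=\{M:\mathrm{RHom}(K,M)=0\}.$$
These are the modules that are $\Sigma_n$-complete for every $n$. They include the restrictions of all objects of $D(A)$, and they are closed under limits, shifts and $(-)^S$.

Let $(M_\alpha)$ be a family in $D(C)$. Since the $M_\alpha$ are $\Sigma_{n+1}$-complete, $\bigoplus\tau_{\ge0}M_\alpha$ is $\Sigma_n$-complete. This holds for every $n$. After shifting, we get $\bigoplus\tau_{\ge k}M_\alpha\in D(C)$ for every $k\in\mathbb Z$. In particular $D(C)$ is closed under truncation. As $K$ is connective,
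$$\pi_k\mathrm{RHom}\Big(K,\bigoplus M_\alpha\Big)=\pi_k\mathrm{RHom}\Big(K,\bigoplus\tau_{\ge k}M_\alpha\Big)=0.$$
So $D(C)$ is closed under sums, and hence under colimits. By (A1), $C$ is a pre-analytic ring. It has the stated properties by construction. ∎

*Proof of Theorem 1(a).* By (A2), Lemma 7.1 and (F4), it suffices to show that countably presented objects detect equivalences. Suppose $A\to B$ induces an equivalence on $\mathrm{Map}(C,-)$ for every countably presented $C$.

Taking $C=(R,D(R))$ with $R$ $\aleph_1$-compact shows that $A^\triangleright\simeq B^\triangleright$, since condensed rings form an $\aleph_1$-presentable category. Under this identification, $D(B)\subset D(A)$.

Let $w$ be a $B$-equivalence over $B^\triangleright$. It descends to an $\aleph_1$-compact ring. Lemma 7.2 gives $C\to B$ such that the descended map is a $C$-equivalence. The map $C\to B$ lifts to $A$, so $w$ is an $A$-equivalence. By $(**)$, $D(A)_{\ge0}\subset D(B)_{\ge0}$. Since $M=\operatorname{colim}_k\tau_{\ge-k}M$ for every $M$, we obtain $D(A)=D(B)$. ∎

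*Proof of Theorem 1(b).* The subcategory $\mathsf{AnRing}\subset\mathsf{PAnRing}$ is reflective and closed under filtered colimits. By (a) and (F3), it is $\aleph_1$-presentable and completion lies in $\mathrm{Pr}^L_{\aleph_1}$. By Lemma 2.1, every $\aleph_1$-compact analytic ring is the completion of an $\aleph_1$-compact pre-analytic ring. ∎

## 8. Proof of Theorem 1(c)

The example combines solid modules with Faltings' almost mathematics.

We recall some facts due to Clausen and Scholze; see [RC, §§2–3]. Let $P=\mathbb Z[\mathbb N\cup\{\infty\}]/\mathbb Z[\infty]$. This object is internally compact and projective, so $\underline{\mathrm{Hom}}(P,-)$ is t-exact and preserves limits and colimits. Let $\Phi(M)$ be the fiber of $1-\mathrm{shift}$ on $\underline{\mathrm{Hom}}(P,M)$. Then $\Phi$ vanishes on discrete groups, while $\Phi(\mathbb R)\ne0$.

Let $O=\bigcup_n\mathbb Q[x^{1/2^n}]$, a discrete ring. Put
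$$\mathfrak m=\bigcup_n(x^{1/2^n}),\qquad O_n=O/(x^{1/2^n}).$$
The ideal $\mathfrak m$ is flat and idempotent, with quotient $\mathbb Q$. So $D(O/\mathfrak m)\to D(O)$ is fully faithful. Its image consists of the complexes whose homotopy sheaves are killed by $\mathfrak m$.

Call $M\in D(O)$ *almost solid* if $\Phi(M)$ lies in this image. Almost solid modules are closed under limits, colimits and $(-)^S$. They are also closed under truncation, since the condition says that $\mathfrak m$ kills the kernel and cokernel of $1-\mathrm{shift}$ on every $\underline{\mathrm{Hom}}(P,\pi_kM)$. Discrete modules and $O/\mathfrak m$-modules are almost solid. By (A1), we get a sequence of morphisms of analytic rings
$$A_n=(O_n,D(O_n))\longrightarrow B_n=(O_n,\{\text{almost solid modules}\}).$$

We claim that $A_0\simeq B_0\times_{B_n}A_n$ for every $n$, in both categories. A morphism from $C$ to this pullback is a ring map $C^\triangleright\to O_0$ for which all $O_n$-modules and all almost solid $O_0$-modules are $C$-complete. Now $O_0$ is a finite iterated extension of copies of $O_n$. So each $M\in D(O_0)$ is a finite iterated extension of copies of $O_n\otimes_{O_0}M$. The condition therefore says exactly that all $O_0$-modules are $C$-complete, which proves the claim.

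By (A2), $\operatorname{colim}A_n=\operatorname{colim}B_n=(\mathbb Q,D(\mathbb Q))$. If sequential colimits commuted with pullbacks, then $A_0\to B_0$ would be an equivalence. It is not, because the homotopy sheaves of
$$\Phi(O_0\otimes_{\mathbb Q}\mathbb R)=O_0\otimes_{\mathbb Q}\Phi(\mathbb R)$$
are not all killed by $x^{1/2}$.

In an $\aleph_0$-presentable category, filtered colimits commute with finite limits. This proves (c). ∎

## 9. Proof of Theorem 2

Let $\kappa$ be uncountable and regular. Write $\mathrm{Fun}^L$ for the category of colimit-preserving functors.

**Lemma 9.1.** *Let $\mathcal A$ be a $\kappa$-compact object of $\mathrm{Pr}^L_\kappa$. For $\mathcal C\in\mathrm{Pr}^L_\kappa$, the category $\mathrm{Fun}^L(\mathcal A,\mathcal C)$ is $\kappa$-presentable, and its $\kappa$-compact objects are the functors preserving $\kappa$-compact objects. The functor $\mathcal C\mapsto\mathrm{Fun}^L(\mathcal A,\mathcal C)^\kappa$ preserves $\kappa$-filtered colimits.*

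*Proof.* For $\mathcal A=\mathrm{PSh}(\Delta^1)$ we have $\mathrm{Fun}^L(\mathcal A,\mathcal C)=\mathrm{Fun}(\Delta^1,\mathcal C)$, and the assertions hold. They pass to $\kappa$-small colimits in the variable $\mathcal A$, by (F2) and the commutation of $\kappa$-small limits with $\kappa$-filtered colimits of categories. Conclude by (F1). ∎

**Proposition 9.2.** *Let $\mathcal X$ be $\kappa$-presentable, and let $x\mapsto(F_x:\mathcal C_x\to\mathcal D_x)$ be a functor $\mathcal X\to\mathsf{Loc}_\kappa$. Assume that $x\mapsto\mathcal C_x$ and $x\mapsto\mathcal D_x$ preserve filtered colimits and $\kappa$-compact objects. Let $\overline{\mathcal X}\subset\mathcal X$ be the preimage of $\overline{\mathsf{Loc}}_\kappa$. Then $\overline{\mathcal X}$ is $\kappa$-accessible, and its inclusion preserves $\kappa$-filtered colimits and $\kappa$-compact objects.*

*Proof.* By [OR, Theorems A and B], $\overline{\mathcal X}$ is closed under $\kappa$-filtered colimits. By (F5), it suffices to factor each map $x_0\to z$, with $x_0\in\mathcal X^\kappa$ and $z\in\overline{\mathcal X}$, through an object of $\overline{\mathcal X}\cap\mathcal X^\kappa$.

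*Step 1: a criterion.* For a morphism $x\to y$, let $\mathcal E^+(x,y)$ be the category of triples
$$P\in\mathrm{Fun}^L(\mathcal C_x,\mathcal C_y),\qquad S\in\mathrm{Fun}^L(\mathcal D_x,\mathcal C_y),\qquad\eta:P\to SF_x,$$
such that $F_y\eta$ is an equivalence. Let $\mathcal E(x,y)$ be the fiber on which $P$ is the transition functor $\mathcal C_x\to\mathcal C_y$. This category is contravariant in $x$ and covariant in $y$. It has filtered colimits, and the functors induced by changing $x$ or $y$ preserve them. We suppress these functors from the notation.

We claim that $x\in\overline{\mathcal X}$ if and only if $\mathcal E(x,x)$ is nonempty. Write $F=F_x$, with right adjoint $G$ and unit $u$. If $G$ preserves colimits, then $(G,u)\in\mathcal E(x,x)$. Conversely, let $(S,\eta)\in\mathcal E(x,x)$. Naturality gives
$$u_{SFG}\circ\eta_G\simeq GF(\eta_G)\circ u_G,$$
and the right side is an equivalence. So $G$ is a retract of $SFG\simeq S$, and it preserves colimits.

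*Step 2: approximation.* Suppose $x$ is $\kappa$-compact. Call $(S,\eta)\in\mathcal E(x,y)$ *tame* if $S$ preserves $\kappa$-compact objects.

The category $\mathcal E^+(x,y)$ is a finite limit in $\mathrm{Pr}^L_\kappa$ of functor categories as in Lemma 9.1 and of their arrow categories. By (F2) it is $\kappa$-presentable, and a triple is $\kappa$-compact exactly when $P$ and $S$ preserve $\kappa$-compact objects. This has three consequences.

1. Tame objects are $\kappa$-compact in $\mathcal E(x,y)$.
2. Every object of $\mathcal E(x,y)$ is a $\kappa$-filtered colimit of tame objects. This is Lemma 2.1 for the functor $(P,S,\eta)\mapsto P$.
3. The category of tame objects commutes with $\kappa$-filtered colimits in $y$. This follows from the last assertion of Lemma 9.1.

*Step 3: iteration.* Choose $e\in\mathcal E(z,z)$. We construct:

* $\kappa$-compact objects $x_0\to x_1\to\cdots$ over $z$;
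* tame objects $e_n\in\mathcal E(x_n,x_{n+1})$, with maps $e_n\to e$ in $\mathcal E(x_n,z)$;
* maps $e_{n-1}\to e_n$ in $\mathcal E(x_{n-1},x_{n+1})$ for $n\ge1$.

Suppose $x_n$ has been constructed, together with $e_{n-1}\to e$ if $n\ge1$. By consequence 2, $e$ is a $\kappa$-filtered colimit of tame objects in $\mathcal E(x_n,z)$. Choose one of these, $e_n\to e$. If $n\ge1$, consequence 1 lets us choose it so that $e_{n-1}\to e$ factors through $e_n$ in $\mathcal E(x_{n-1},z)$.

Write $z$ as a $\kappa$-filtered colimit of $\kappa$-compact objects under $x_n$. By consequence 3, the object $e_n$ and the map $e_{n-1}\to e_n$ descend to one of them. Call it $x_{n+1}$.

Put $x=\operatorname{colim}x_n$. It is $\kappa$-compact because $\kappa$ is uncountable, and
$$\mathcal E(x,x)=\lim_n\mathcal E(x_n,x).$$
In $\mathcal E(x_n,x)$, form the colimit of $e_n\to e_{n+1}\to\cdots$. These colimits are compatible under restriction, so they define an object of the limit. By Step 1, $x\in\overline{\mathcal X}$. ∎

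*Proof of Theorem 2.* Let $\mathcal X$ be $\mathsf{Loc}_\kappa(\mathsf V)$ or $\mathsf{Loc}^\otimes_\kappa(\mathsf W)$. It is $\mu$-presentable by [OR, Theorem A]. Its source and target functors to $\mathrm{Pr}^L_\mu$ are composites of the following functors, each of which preserves filtered colimits and $\mu$-compact objects:

* the inclusion into the arrow category [OR, Theorem A], followed by evaluation;
* the projection from the coslice under a $\mu$-compact object;
* in the monoidal case, the forgetful functor $\mathrm{CAlg}(\mathrm{Pr}^L_\kappa)\to\mathrm{Pr}^L_\kappa$;
* the inclusion $\mathrm{Pr}^L_\kappa\to\mathrm{Pr}^L_\mu$, by (F1).

For the third functor, we use that $\mathrm{CAlg}(\mathcal C)\to\mathcal C$ preserves $\mu$-compact objects whenever $\mathcal C\in\mathrm{CAlg}(\mathrm{Pr}^L_\mu)$ and $\mu$ is uncountable [OR, Appendix A]. This applies to $\mathcal C=\mathrm{Pr}^L_\kappa$ by [Ao, Proposition 2.3].

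Proposition 9.2, with $\mu$ in place of $\kappa$, now gives accessibility and the preservation of $\mu$-compact objects.

Finally, let $\lambda<\kappa$ be regular. The target functor $\overline{\mathsf{Loc}}_\kappa\to\mathrm{Pr}^L_\kappa$ has the colimit-preserving right adjoint $\mathcal C\mapsto\mathrm{id}_{\mathcal C}$. So it preserves colimits and $\lambda$-compact objects. By [Ao, §2.2], the only $\lambda$-compact object of $\mathrm{Pr}^L_\kappa$ is the initial one. Hence the identity of the category of anima is not a colimit of $\lambda$-compact objects, and $\overline{\mathsf{Loc}}_\kappa$ is not $\lambda$-accessible. ∎
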